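\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\img}{im}

\begin{document}

\title[The Kobayashi-Hitchin correspondence by convex separation]
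{The Kobayashi-Hitchin correspondence for $I_\pm$-holomorphic bundles
by convex separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Moraru and Seyyedali relating
$\alpha$-Hermitian-Einstein metrics to $\alpha$-polystability. The
Hahn-Banach theorem provides, on every $I_\pm$-holomorphic bundle, a nonzero
semipositive subsolution of the equation. This subsolution is either a smooth
solution or has a destabilizing kernel. No continuity method, flow or
iteration of metrics is used. We include a proof of the regularity theorem for
weakly holomorphic subbundles.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M,g)$ with two orthogonal integrable complex
structures $I_+$ and $I_-$ is called \emph{bi-Hermitian}. Hu, Moraru and
Seyyedali \cite{HMS} proved a Kobayashi-Hitchin correspondence for vector
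bundles that carry a holomorphic structure over each of $(M,I_+)$ and
$(M,I_-)$. In this paper, we derive their theorem from a convexity property of
the mean curvature.

\subsection{Motivation}
The correspondence for one complex structure is due to Narasimhan-Seshadri
\cite{NS} on curves, to Donaldson \cite{Do85,Do87} and Uhlenbeck-Yau \cite{UY}
on projective and K\"ahler manifolds, and to Buchdahl \cite{Bu} and Li-Yau
\cite{LY} for Gauduchon metrics. The bi-Hermitian version, which applies to
generalized holomorphic bundles on generalized K\"ahler manifolds, was obtained
in \cite{HMS} by the continuity method of \cite{UY,LT}. Hu-Huang \cite{HH}
extended it to quiver bundles.

Wang-Yang-Yau \cite{WYY1,WYY2} recently found another proof of the classical
theorem. They regard the mean curvature as a Hermitian form, as we shall, and
solve a twisted equation using a comparison principle, a gradient estimate and
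the implicit function theorem. The iterative constructions of Cao-Sun-Zhang
\cite{CSZ} and Fan-Xiong-Yang-Yau \cite{FXYY} build on that result. Like
\cite{HMS}, these proofs first solve a family of auxiliary nonlinear equations,
and then show that the solutions either converge or produce a destabilizing
subsheaf. Our aim is to do without such a family.

\subsection{Objects of study}
Let $(M,g,I_+,I_-)$ be a compact connected bi-Hermitian manifold of real
dimension $2n$, with fundamental forms $\omega_\pm$. We keep the hypotheses of
\cite{HMS}.

\begin{assumption}\label{assump}
The metric $g$ is Gauduchon for both complex structures, that is,
$\partial_\pm\dbar_\pm\omega_\pm^{n-1}=0$, and $\omega_\pm^n=n!\,\vol_g$.
\end{assumption}

\noindent
(In \cite{HMS}, the Gauduchon condition is displayed in its form for $n=2$.)

An \emph{$I_\pm$-holomorphic bundle} $(V,\dbar_+,\dbar_-)$ is a complex vector
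bundle with an $I_+$-holomorphic structure $\dbar_+$ and an $I_-$-holomorphic
structure $\dbar_-$. A Hermitian metric $h$ on $V$ has two Chern connections
$\nabla_\pm$, with curvatures $F_\pm$. For $\alpha\in(0,1)$, it is called
\emph{$\alpha$-Hermitian-Einstein} if, for some real constant $\lambda$,
\begin{equation}\label{eq:HE}
\sqrt{-1}\left(\alpha F_+\wedge\omega_+^{n-1}
 +(1-\alpha)F_-\wedge\omega_-^{n-1}\right)
 =(n-1)!\,\lambda\,\mathrm{Id}_V\,\vol_g .
\end{equation}
The matching notion of stability is recalled in \S\ref{sect:stability}.

\subsection{Main result}
We give a new proof of the following.

\begin{theorem*}[Theorem \ref{thm:main}]
Under Assumption \ref{assump}, and for every $\alpha\in(0,1)$, an
$I_\pm$-holomorphic bundle is $\alpha$-polystable exactly when it carries an
$\alpha$-Hermitian-Einstein metric.
\end{theorem*}

If metrics are written as positive endomorphisms $f$, equation \eqref{eq:HE}
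takes the form $N(f)=0$. Here $N$ is a maximum of \emph{linear} operators, and
$\int_M\tr(f^{-1}N(f))=0$ for every $f$. A separation argument turns these two
facts into a \emph{subsolution}, that is, a weak solution $f\geq0$ of
$N(f)\leq0$. The existence theorem is then a statement about this one object.

\begin{prop*}[Propositions \ref{prop:exist}, \ref{prop:nondeg} and
\ref{prop:deg}]
Every $I_\pm$-holomorphic bundle has a nonzero subsolution $f$, and $\det f$ is
constant. If $\det f>0$, then $f$ is a smooth $\alpha$-Hermitian-Einstein
metric. If $\det f=0$, then $\ker f$ defines a destabilizing subsheaf.
\end{prop*}

The openness and closedness arguments of the earlier proofs, and the estimates
needed to pass to a limit of solutions, therefore have no counterpart here. In
exchange, the proof gives no procedure for approximating the metric.

Besides linear elliptic and parabolic theory, we use the Chern-Weil formula for
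subsheaves, the textbook fact that continuous weak solutions of systems of
harmonic map type are smooth, and the Uhlenbeck-Yau theorem on weakly
holomorphic subbundles. The last of these is quoted without proof in
\cite{HMS}. Since it is a substantial part of the correspondence, we prove it as
well, from Wente's inequality and Levi's extension theorem.

Producing positive currents by the Hahn-Banach theorem is an idea of Sullivan
\cite{Su} and Harvey-Lawson \cite{HL}. Writing a Riccati operator as an extremum
of linear ones is Bellman's quasilinearization, and our subsolutions are mean
curvature analogues of seminegatively curved singular metrics \cite{BP,Le}. We
know of no earlier use of these ideas to construct Hermitian-Einstein metrics.
That the kernel of a degenerate metric should destabilize is the insight of
\cite{UY}.

\subsection{Plan of the paper}
Definitions and the Chern-Weil formula are collected in
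\S\ref{sect:stability}. The two implications are proved in
\S\ref{subsect:easy} and \S\ref{subsect:hard}. The regularity of weakly
holomorphic subbundles occupies \S\ref{subsect:UY}, which a reader who accepts
that theorem may skip.

\medskip
\noindent{\bf Convention.}
Integrals over $M$ are taken against $\vol_g$, and $\|\cdot\|$ is the $L^2$
norm. We write $L^2_1$ for the Sobolev space $W^{1,2}$ and $L^2_{-1}$ for its
dual. Scalars are identified with multiples of the identity. The constant $C$
may change from line to line.

\section{Stability and the Kobayashi-Hitchin correspondence}
\label{sect:stability}

In this section, we recall the definitions of \cite{HMS}, state the theorem, and
express slopes in terms of curvature. We fix $\alpha\in(0,1)$ and an
$I_\pm$-holomorphic bundle $V$ of rank $r$, and set $\alpha_+=\alpha$,
$\alpha_-=1-\alpha$.

\subsection{$I_\pm$-holomorphic vector bundles}
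The two degrees of $V$ are
\[
\deg_\pm V=\frac{\sqrt{-1}}{2\pi}\int_M\tr F_\pm\wedge\omega_\pm^{n-1}.
\]
They do not depend on the metric, by Assumption \ref{assump}. The degree of a
coherent sheaf is that of its determinant.

\begin{defn}\label{defn:sub}
A \emph{coherent subsheaf} of rank $k$ of $V$ is a pair $\cF=(\cF_+,\cF_-)$ of
coherent subsheaves of rank $k$ of $(V,\dbar_\pm)$ with the following property.
There are $I_\pm$-analytic sets $S_\pm$ of codimension at least $2$ such that
$\cF_\pm$ is locally free off $S_\pm$, and $\cF_+$, $\cF_-$ have the same fibres
in $V$ off $S_+\cup S_-$. Its \emph{$\alpha$-slope} is
\[
\mu_\alpha(\cF)=(\alpha_+\deg_+\cF_++\alpha_-\deg_-\cF_-)/k .
\]
The bundle $V$ is \emph{$\alpha$-stable} if $\mu_\alpha(\cF)<\mu_\alpha(V)$
whenever $0<k<r$. It is \emph{$\alpha$-polystable} if it splits into
$\alpha$-stable $I_\pm$-holomorphic bundles of equal $\alpha$-slope.
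\end{defn}

\begin{theorem}[Hu-Moraru-Seyyedali]\label{thm:main}
Let $(M,g,I_+,I_-)$ be a compact bi-Hermitian manifold satisfying Assumption
\ref{assump}, and let $\alpha\in(0,1)$. An $I_\pm$-holomorphic bundle on $M$ is
$\alpha$-polystable if and only if it carries an $\alpha$-Hermitian-Einstein
metric.
\end{theorem}

\subsection{Mean curvature and slopes}
Integrating the trace of \eqref{eq:HE} shows that $\lambda$ must equal
$2\pi\mu_\alpha(V)/((n-1)!\,\mathrm{Vol}(M))$. We give it this value. Equation
\eqref{eq:HE} then says that
\[
K_h:=\sum_\pm\alpha_\pm\sqrt{-1}\Lambda_\pm F_\pm-\lambda
\]
vanishes, and $\int_M\tr K_h=0$ for every metric $h$.

Write $\nabla_\pm=\partial_\pm+\dbar_\pm$ and $\nabla=\nabla_+$. Let $W$ be the
orthogonal direct sum of the bundles of $(1,0)$-forms of $I_+$ and $I_-$, with
the norms $|\xi|^2=\sqrt{-1}\Lambda_\pm(\xi\wedge\bar\xi)$. For an endomorphism
$\phi$ of $V$, put
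\[
D\phi=(\sqrt{\alpha_+}\,\partial_+\phi,\ \sqrt{\alpha_-}\,\partial_-\phi)
 \in\Hom(V,V\otimes W).
\]
Endomorphisms of $V$ act on $V\otimes W$ through the first factor. If $\phi$ is
Hermitian, then $\dbar_\pm\phi$ is adjoint to $\partial_\pm\phi$, so
\begin{equation}\label{eq:coercive}
|D\phi|^2\geq\tfrac{\alpha}{2}|\nabla\phi|^2 .
\end{equation}

We need the following standard facts about a coherent subsheaf $\cG$ of
$(V,\dbar_\pm)$, each involving only one complex structure (see
\cite[Chapter V]{Ko} and \cite[\S3.4]{LT}). Saturating $\cG$ does not decrease
its degree. If $\cG$ is saturated, it is a subbundle off an analytic set of
codimension at least $2$, the orthogonal projection $\Pi$ onto it lies in
$L^2_1$, and the Chern-Weil formula holds:
\[
\frac{2\pi}{(n-1)!}\deg_\pm\cG
 =\int_M\left(\tr(\Pi\sqrt{-1}\Lambda_\pm F_\pm)-|\partial_\pm\Pi|^2\right).
\]
For $\cF$ as in Definition \ref{defn:sub}, the saturations of $\cF_+$ and
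$\cF_-$ have the same projection $\Pi$ almost everywhere. Hence
\begin{equation}\label{eq:CW}
\frac{2\pi k}{(n-1)!}\left(\mu_\alpha(\cF)-\mu_\alpha(V)\right)
 \leq\int_M\tr(\Pi K_h)-\|D\Pi\|^2,
\end{equation}
with equality when $\cF_+$ and $\cF_-$ are saturated.

\section{Proof of Theorem \ref{thm:main}}

We treat the two implications in turn. The first is the usual argument.

\subsection{$\alpha$-Hermitian-Einstein implies $\alpha$-polystability}
\label{subsect:easy}
Suppose that $K_h=0$ and that $V$ is not $\alpha$-stable. Choose $\cF$ with
$0<k<r$ and $\mu_\alpha(\cF)\geq\mu_\alpha(V)$. Then \eqref{eq:CW} gives
$D\Pi=0$. As $\Pi$ is Hermitian, it is parallel for both $\nabla_\pm$, and in
particular smooth. The orthogonal splitting $V=\img\Pi\oplus\ker\Pi$ is thus
$I_\pm$-holomorphic. Both summands satisfy \eqref{eq:HE} with the same
$\lambda$, so they have the same $\alpha$-slope. Induction on the rank shows
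that $V$ is $\alpha$-polystable. \qed

\subsection{$\alpha$-polystability implies $\alpha$-Hermitian-Einstein}
\label{subsect:hard}
Since $\lambda$ depends only on the $\alpha$-slope, solutions on the stable
summands add up to a solution on their direct sum. It suffices to show that any
$V$ either carries a solution or is not $\alpha$-stable.

\subsubsection{Summary of the proof and notation}
Proposition \ref{prop:exist} provides a nonzero subsolution with constant
determinant. If the constant is positive, Proposition \ref{prop:nondeg} gives
the metric. If it is zero, Proposition \ref{prop:deg} shows that $V$ is not
$\alpha$-stable. These three statements therefore prove the theorem.

On functions, let $P=\sum_\pm\alpha_\pm\sqrt{-1}\Lambda_\pm\dbar_\pm\partial_\pm$.
This operator is $\frac12d^*d$ plus a real vector field, so it has index zero
and its kernel consists of the constants. By Assumption \ref{assump},
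$\int_MPu=0$ for all $u$. Its image therefore consists of all functions with
integral zero. Since $K_{e^uh}=K_h+Pu$, we can fix a metric $h_0$ for which
\[
K:=K_{h_0}\quad\text{satisfies}\quad\tr K=0 .
\]
Adjoints, $\nabla$ and $D$ now refer to $h_0$. A \emph{section} will mean a
section of the real bundle of Hermitian endomorphisms of $V$. Sections are
paired by $(\phi,\psi)=\int_M\tr(\phi\psi)$, which is nonnegative when
$\phi,\psi\geq0$.

A smooth section $f>0$ defines the metric $h=h_0(f\,\cdot,\cdot)$, whose
curvatures are those of $h_0$ plus $\dbar_\pm(f^{-1}\partial_\pm f)$. Expanding
this term, we find that the section $N(f):=fK_h$ is
\begin{equation}\label{eq:N}
N(f)=\cL f+(Df)^*f^{-1}Df,\qquad
\cL f:=fK+\sum_\pm\alpha_\pm\sqrt{-1}\Lambda_\pm\dbar_\pm\partial_\pm f .
\end{equation}
In particular, the linear operator $\cL$ preserves Hermitian endomorphisms. It
differs from $\frac12\nabla^*\nabla$ by an operator of order at most one. For
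$A\in C^\infty(\Hom(V,V\otimes W))$, define the linear operator
\[
\cL_Af=\cL f+A^*Df+(Df)^*A-A^*fA .
\]
Completing the square gives the convexity on which the proof rests:
\begin{equation}\label{eq:square}
N(f)-\cL_Af=(Df-fA)^*f^{-1}(Df-fA)\geq0 .
\end{equation}

Let $\cB$ be the space of bounded $L^2_1$ sections, and let $\cB^+$ consist of
those bounded below by a positive constant. For $f\in\cB^+$, formula
\eqref{eq:N} defines $N(f)$ in $L^2_{-1}+L^1$, so that $(N(f),\phi)$ makes sense
for $\phi\in\cB$.

To smooth a section $\phi$, we use $\phi_t=e^{-t\nabla^*\nabla}\phi$. By the
maximum principle for tensors \cite[\S4]{Ha}, this preserves constant bounds
$a\leq\phi\leq b$. If $\phi\in\cB$, then $\phi_t\to\phi$ in $L^2_1$, and
boundedly almost everywhere along a sequence $t\to0$. Smooth functions of
$\phi_t$ converge in the same way. This is the meaning of ``by approximation''
below.

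\begin{lemma}
For every $f\in\cB^+$,
\begin{align}
(N(f),f^{-1})&=0,\label{eq:degree}\\
(N(f),(\det f)f^{-1})&=2\big\|d\sqrt{\det f}\big\|^2.\label{eq:det}
\end{align}
\end{lemma}
\begin{proof}
By approximation, we may assume that $f$ is smooth. With $w=\log\det f$, we have
$\tr(f^{-1}N(f))=\tr K_h=Pw$. Now integrate $Pw$ and
$e^wPw=P(e^w)+2|de^{w/2}|^2$.
\end{proof}

The next definition expresses $N(f)\leq0$ without inverting $f$.

\begin{defn}
A \emph{subsolution} is a section $f\in\cB$ such that $f\geq0$ and
\begin{equation}\label{eq:sub}
(N(f+\eta),\phi)\leq\eta\,(K,\phi)
\qquad\text{for all constants $\eta>0$ and all $0\leq\phi\in\cB$.}
\end{equation}
\end{defn}

\subsubsection{Existence of a subsolution}
Stability plays no role in this step.

\begin{prop}\label{prop:exist}
There is a nonzero subsolution $f$, and $\det f$ is constant.
\end{prop}
\begin{proof}
{\bf Step I: separation.}
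Let $\cL_A^*$ be the formal adjoint of $\cL_A$. Let $\Gamma$ be the convex cone
of nonempty finite sums $\psi=\sum_i\cL_{A_i}^*\phi_i$, where the $A_i$ and the
sections $\phi_i>0$ are smooth. Given such a sum, put $v=(\sum_i\phi_i)^{-1}$.
By \eqref{eq:square} and \eqref{eq:degree},
\[
(v,\psi)=\sum_i(\cL_{A_i}v,\phi_i)\leq\sum_i(N(v),\phi_i)=(N(v),v^{-1})=0 .
\]
So $\psi$ is not everywhere positive definite. In the Banach space of continuous
sections, $\Gamma$ is thus disjoint from the open convex cone of positive
definite sections. The Hahn-Banach theorem gives a nonzero functional $f$ that
is nonnegative on the latter cone and nonpositive on $\Gamma$. In other words,
$f\neq0$ is a semipositive section with measure coefficients, and
\begin{equation}\label{eq:linear}
\cL_Af\leq0\quad\text{as a distribution, for every smooth $A$.}
\end{equation}

{\bf Step II: $f\in\cB$.}
This uses only $\cL f\leq0$. Taking the trace, the measure $u=\tr f$ satisfies
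$(P+1)u\leq Cu$. The operator $(P+1)^{-1}$ preserves positivity, by the maximum
principle, and gains two derivatives. Hence $0\leq u\leq C^j(P+1)^{-j}u$ for all
$j$, and the right side is continuous for large $j$. Since $0\leq f\leq u$, the
section $f$ is bounded.

Next, $(f,\nabla^*\nabla f_{2t})=\|\nabla f_t\|^2$ and
$\|\nabla f_{2t}\|\leq\|\nabla f_t\|$. As $f_{2t}\geq0$, we obtain
\[
0\geq(f,\cL^*f_{2t})\geq\tfrac12\|\nabla f_t\|^2-C(1+\|\nabla f_t\|).
\]
So $\|\nabla f_t\|$ stays bounded as $t\to0$, and $f\in L^2_1$.

{\bf Step III: conclusion.}
By approximation, $(\cL_Af,\phi)\leq0$ now holds for all $A\in L^2$ and
$0\leq\phi\in\cB$. Choose $A=(f+\eta)^{-1}Df$. Then \eqref{eq:square} gives
\[
N(f+\eta)=\cL_A(f+\eta)=\cL_Af+\eta K-\eta A^*A,
\]
which proves \eqref{eq:sub}. Finally, take $\phi=\det(f+\eta)(f+\eta)^{-1}$ in
\eqref{eq:sub}. This is the adjugate of $f+\eta$, so it is bounded uniformly for
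$\eta\leq1$. By \eqref{eq:det}, $\|d\sqrt{\det(f+\eta)}\|^2\leq C\eta$. Letting
$\eta\to0$ shows that $\det f$ is constant.
\end{proof}

\subsubsection{Nondegenerate subsolutions}
We use a classical local regularity theorem, familiar from harmonic maps
(\cite[Chapter 8]{LU}, \cite[Chapter VI]{Gi}):
\begin{itemize}
\item[(R)] \emph{A continuous $L^2_1$ weak solution of a system
$d^*df=b(x,f,df)$ is smooth, if $b$ is a polynomial of degree at most two in
$df$ with coefficients smooth in $(x,f)$.}
\end{itemize}
For bounded weak Hermitian-Einstein metrics in the K\"ahler case, compare
\cite{BS}.

\begin{prop}\label{prop:nondeg}
A subsolution $f$ whose determinant is a positive constant is smooth and
satisfies $N(f)=0$. Thus $h_0(f\,\cdot,\cdot)$ is $\alpha$-Hermitian-Einstein.
\end{prop}
\begin{proof}
Since $f$ is bounded, it lies in $\cB^+$. Letting $\eta\to0$ in \eqref{eq:sub}
gives $(N(f),\phi)\leq0$ for $0\leq\phi\in\cB$. Apply this to
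$\phi=f^{-1}\pm t\psi$, where $\psi$ is any smooth section and $t>0$ is small.
By \eqref{eq:degree}, $(N(f),\psi)=0$. So $N(f)=0$ weakly. In a local unitary
frame this is a system of the form (R), and it remains to prove that $f$ is
continuous.

In such a frame, let $H$ be a constant positive definite matrix and
$u=\tr(Hf)$. By the equation and \eqref{eq:coercive},
\[
\tfrac12d^*du\leq-\tr\left(H(Df)^*f^{-1}Df\right)+C(1+|\nabla f|)\leq C'.
\]
Fix a point $x$. Let $m_R$ be the essential supremum of $u$ on the ball
$B_R=B_R(x)$, and let $m_0=\lim_{R\to0}m_R$. The weak Harnack inequality
\cite[Theorem 8.18]{GT}, applied to $m_{4R}-u$, gives
\[
R^{-2n}\int_{B_{2R}}(m_{4R}-u)\leq C(m_{4R}-m_R+R^2)\longrightarrow0 .
\]
So the mean of $|u-m_0|$ over $B_R$ tends to zero. Positive definite matrices
span the Hermitian ones. Hence there is a matrix $f_x$ such that the mean of
$|f-f_x|$ over $B_R$ tends to zero. In particular, $f_x>0$ and
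$\det f_x=\det f$.

Now choose $H=f_x^{-1}$, so that $m_0=r$. Almost everywhere on $B_R$, the
eigenvalues of $H^{1/2}fH^{1/2}$ are positive, have product $1$, and have sum at
most $m_R=r+o(1)$. By compactness and the equality case of the
arithmetic-geometric mean inequality, they tend to $1$ uniformly as $R\to0$.
Thus $\|f-f_x\|_{L^\infty(B_R)}\to0$ for every $x$, and $x\mapsto f_x$ is a
continuous representative of $f$.
\end{proof}

\subsubsection{Destabilizing subsheaves}
The following theorem concerns a single complex structure. It is proved in
\S\ref{subsect:UY}.

\begin{theorem}[Uhlenbeck-Yau \cite{UY}]\label{thm:UY}
Let $\Pi$ be an $L^2_1$ orthogonal projection of rank $k$ in a Hermitian
holomorphic bundle, with $(1-\Pi)\dbar\Pi=0$. Then $\Pi$ is almost everywhere
the projection onto a saturated coherent subsheaf of rank $k$.
\end{theorem}

As in \cite{UY,Sim}, we approximate the projection onto $\ker f$ by functions of
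$f$. A single inequality will show that it is in $L^2_1$, weakly holomorphic,
and destabilizing.

\begin{prop}\label{prop:deg}
If there is a nonzero subsolution $f$ with $\det f=0$, then $V$ is not
$\alpha$-stable.
\end{prop}
\begin{proof}
For $\delta>0$ and $0<s<1$, set
\[
G=(f+\delta)^{-1},\qquad p=\delta G,\qquad \eta=(1-s)\delta .
\]
Take $\phi=G$ in \eqref{eq:sub} and subtract the identity $(N(f+\delta),G)=0$.
This gives
\[
\int_M\tr\left(G\,(Df)^*\big((f+\eta)^{-1}-G\big)Df\right)\leq(K,p).
\]
We have $Df=-\delta p^{-1}(Dp)p^{-1}$ and
$(f+\eta)^{-1}-G=s\delta^{-1}p^2(1-sp)^{-1}$. At a given point, choose a unitary
basis in which $p$ is diagonal, with entries $p_i\in(0,1]$. The integrand is
then
\[
\sum_{i,j}\frac{s\,|(Dp)_{ij}|^2}{(1-sp_i)\,p_j}.
\]
Since $p_j\leq1$, it follows that
\begin{equation}\label{eq:key}
s\,\big\|(1-sp)^{-1/2}Dp\big\|^2\leq(K,p).
\end{equation}

Fix $s$ and let $\delta\to0$. Then $p$ converges boundedly almost everywhere to
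the orthogonal projection $\Pi$ onto $\ker f$. By \eqref{eq:key} and
\eqref{eq:coercive}, it also converges weakly in $L^2_1$. So
$(1-sp)^{-1/2}Dp$ converges weakly in $L^2$ to $(1-s\Pi)^{-1/2}D\Pi$, and
\eqref{eq:key} yields
\[
s\,\|(1-\Pi)D\Pi\|^2+\frac{s}{1-s}\,\|\Pi D\Pi\|^2\leq(K,\Pi).
\]
Letting $s\to1$, we conclude that
\begin{equation}\label{eq:destab}
\Pi D\Pi=0\qquad\text{and}\qquad\|D\Pi\|^2\leq(K,\Pi).
\end{equation}

The function $\tr\Pi$ is integer valued and in $L^2_1$, so it is a constant $k$.
We have $0<k<r$ because $\det f=0$ and $f\neq0$. As $\alpha_\pm>0$, the first
part of \eqref{eq:destab} says that $\Pi\partial_\pm\Pi=0$ for both signs.
Taking adjoints and differentiating $\Pi^2=\Pi$, we get
$(1-\Pi)\dbar_\pm\Pi=(\dbar_\pm\Pi)\Pi=0$.

Theorem \ref{thm:UY} provides saturated subsheaves $\cF_\pm$ of
$(V,\dbar_\pm)$, which are subbundles off analytic sets $S_\pm$ of codimension
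at least $2$. Their fibres agree almost everywhere, hence everywhere off
$S_+\cup S_-$ by continuity. So $\cF=(\cF_+,\cF_-)$ is a coherent subsheaf of
rank $k$. Equality holds in \eqref{eq:CW}, and \eqref{eq:destab} gives
$\mu_\alpha(\cF)\geq\mu_\alpha(V)$.
\end{proof}

\subsection{Weakly holomorphic subbundles}\label{subsect:UY}
In this section, we prove Theorem \ref{thm:UY}. Like \cite{UY} and Popovici
\cite{Po}, we work on slices. Where \cite{Po} invokes Shiffman's theorem on
separately meromorphic functions \cite{Sh}, we use small energy and the
interpolation method of Bernstein and Siciak \cite{Sic}. For recent partial
regularity results on almost complex domains, see Caniato \cite{Ca}.

We identify the Grassmannian $\Gr$ of $k$-planes in $\CC^r$ with the set of
orthogonal projections of rank $k$. An $L^2_1$ map $u$ from an open subset of
$\CC^n$ to $\Gr$ is \emph{weakly holomorphic} if $(1-u)\dbar u=0$. By Fubini's
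theorem, this property passes to almost all coordinate slices. Let $\DD_\rho$ be
the disc of radius $\rho$, let $\DD=\DD_1$, and let $\cH^d$ denote Hausdorff
measure.

\begin{lemma}\label{lemma:eps}
For each $n\geq1$, there are $\varepsilon_n,\rho_n,C_n>0$ such that weakly
holomorphic maps $u$ in $n$ variables have the following properties.
\begin{enumerate}
\item[$(a_n)$] If $\|u-Q\|_{L^2_1(\DD^n)}<\varepsilon_n$ for some $Q\in\Gr$,
then almost everywhere on $\DD_{\rho_n}^n$ the plane $u$ is the graph of a
holomorphic function $\varphi$ with values in $\Hom(Q,Q^\perp)$, and
$|\varphi|\leq C_n$.
\item[$(b_n)$] After modification on a null set, $u$ is holomorphic off a closed
set $Z$ with $\cH^{2n-2}(Z)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step I: $(a_1)$, with $\rho_1=\frac12$.}
From $u=u^*=u^2$ and $(1-u)\dbar u=0$, we get $u\,\partial u=0$. Thus
$\dbar u=u\,du$, and
\[
\partial\dbar u=du\wedge du .
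\]
Wente's inequality \cite[Theorem 3.1.2]{He} states that, for
$a,b\in L^2_1(\DD)$, the solution of $\Delta v=a_xb_y-a_yb_x$ with zero boundary
values satisfies $\sup|v|\leq C\|da\|\,\|db\|$. So $u-Q$ is the sum of a
function bounded by $C\varepsilon_1^2$ and a harmonic function of $L^2$ norm at
most $C\varepsilon_1$. Hence $|u-Q|\leq C\varepsilon_1$ on $\DD_{1/2}$.

For small $\varepsilon_1$, the plane $u$ is therefore the graph of some
$\varphi\in L^2_1(\DD_{1/2})$ with $|\varphi|\leq1$. Put
$\Phi=(1,\varphi):Q\to\CC^r$. Differentiating $\Phi=u\Phi$ shows that
$\dbar\Phi=(0,\dbar\varphi)$ takes values in the graph of $\varphi$. So
$\dbar\varphi=0$.

{\bf Step II: $(a_n)$ implies $(b_n)$.}
Since $|du|^2$ is integrable, $R^{2-2n}\int_{B_R(x)}|du|^2\to0$ as $R\to0$ for
$\cH^{2n-2}$-almost every $x$ \cite[\S2.4.3]{EG}. At such a point, the
Poincar\'e inequality shows that $(a_n)$ applies to $y\mapsto u(x+Ry)$ for small
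$R$. So $u$ is holomorphic near $x$.

{\bf Step III: $(a_1)$, $(a_{n-1})$ and $(b_{n-1})$ imply $(a_n)$.}
Use coordinates $(z,w)\in\DD\times\DD^{n-1}$. Put $\rho=\rho_{n-1}$ and
$\theta=\frac12\,4^{1-n}$, and fix $\tau\in(0,\frac18)$ with
$8e(8\tau)^\theta\leq\frac12$.

If $\varepsilon_n$ is small, Chebyshev's inequality gives sets
$X\subset\DD_\tau$ and $Y\subset\DD_{\rho/4}^{n-1}$, each of at least half the
full measure, such that $(a_{n-1})$ applies to $u(z,\cdot)$ for $z\in X$ and
$(a_1)$ applies to $u(\cdot,w)$ for $w\in Y$. Call the resulting holomorphic
functions $\varphi_z$ and $\varphi^w$. By Fubini's theorem, we may shrink $X$ to
a compact set of area greater than $\tau^2$ so that, for each $z\in X$,
$\varphi_z(w)=\varphi^w(z)$ for almost all $w\in Y$.

The projection of $X$ to the real axis has length greater than $\tau/2$. For
each $m\geq1$, choosing points from left to right, we thus find
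$z_0,\dots,z_m\in X$ with $|z_i-z_j|\geq\tau|i-j|/(2m)$. The Lagrange
interpolant
\[
q_m(z,w)=\sum_{j=0}^m\varphi_{z_j}(w)\prod_{i\neq j}\frac{z-z_i}{z_j-z_i}
\]
is holomorphic on $\DD_\tau\times\DD_\rho^{n-1}$, where it satisfies
\begin{equation}\label{eq:big}
|q_m|\leq C_{n-1}\sum_{j=0}^m\frac{(4m)^m}{j!\,(m-j)!}\leq C_{n-1}(8e)^m .
\end{equation}
For almost every $w\in Y$, the polynomial $q_m(\cdot,w)$ interpolates
$\varphi^w$. Hermite's remainder formula on circles of radius $R\to\frac12$
gives, for $z\in\DD_\tau$,
\begin{equation}\label{eq:small}
|\varphi^w(z)-q_m(z,w)|
=\bigg|\frac1{2\pi}\oint_{|\xi|=R}\frac{\varphi^w(\xi)}{\xi-z}
 \prod_{j=0}^m\frac{z-z_j}{\xi-z_j}\,d\xi\bigg|\leq C(8\tau)^m .
\end{equation}

Fix $(z,w)\in\DD_\tau\times\DD_{\rho/4}^{n-1}$. The polydisc of radius $\rho/2$
about $w$ lies in $\DD_\rho^{n-1}$, and $Y$ fills at least a fraction $\theta$
of it. Apply the sub-mean value inequality on this polydisc to
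$\log|q_{m+1}-q_m|(z,\cdot)$, using \eqref{eq:small} on $Y$ and \eqref{eq:big}
elsewhere. We obtain
\[
|q_{m+1}-q_m|(z,w)\leq C\left((8e)^{1-\theta}(8\tau)^\theta\right)^m
 \leq C\,2^{-m}.
\]
So $q_m$ converges on $\DD_\tau\times\DD_{\rho/4}^{n-1}$ to a holomorphic
function $\varphi$, with a bound independent of $u$. By \eqref{eq:small}, its
graph is $u$ almost everywhere on $\DD_\tau\times Y$.

For almost every $z\in\DD_\tau$, statement $(b_{n-1})$ shows that $u(z,\cdot)$
is holomorphic on a connected open subset of full measure in
$\DD_{\rho/4}^{n-1}$. It agrees with the graph of $\varphi(z,\cdot)$ on a set of
positive measure, hence on the whole subset. This proves $(a_n)$, with
$\rho_n=\min(\tau,\rho/4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UY}]
In a holomorphic trivialization over a coordinate ball, let $u$ be the standard
orthogonal projection onto $\img\Pi$. It is a smooth function of $(x,\Pi(x))$,
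so it lies in $L^2_1$. Differentiating $u=\Pi u$ shows that $\dbar u$ takes
values in $\img\Pi$, so $u$ is weakly holomorphic. Let $Z$ be as in $(b_n)$. Its
complement is connected. If $Q$ is a value of $u$ there, then off $Z$ the plane
$u$ is the graph of a meromorphic function $\varphi$ with values in
$\Hom(Q,Q^\perp)$.

We claim that $\varphi$ extends meromorphically across $Z$. If $n=1$, then $Z$
is empty. Otherwise, let $x\in Z$. Since $\cH^{2n-2}(Z)=0$, almost every complex
line through $x$ meets $Z$ only at $x$. Take one as the $z$-axis of coordinates
$(z,w)$ centred at $x$. As $Z$ is closed, it misses
$\{R/2<|z|<R\}\times\Omega$ for a small $R$ and a small ball $\Omega$ about $0$.
The projection of $Z\cap(\overline{\DD}_R\times\overline\Omega)$ to the
$w$-space is compact and null, so $Z$ also misses $\DD_R\times\Omega'$ for some
ball $\Omega'\subset\Omega$. Levi's extension theorem \cite[Chapter 1]{Siu}
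states that a meromorphic function on
\[
\big(\{R/2<|z|<R\}\times\Omega\big)\cup\big(\DD_R\times\Omega'\big)
\]
extends meromorphically to $\DD_R\times\Omega$. This proves the claim.

Locally, write $\varphi=\Psi/a$ with $\Psi$ holomorphic and $a\not\equiv0$ a
holomorphic function. The holomorphic homomorphism
\[
T:Q\oplus Q^\perp\to Q^\perp,\qquad T(v,v')=\Psi v-av',
\]
has kernel $\img\Pi$ at almost every point. The sheaf of holomorphic sections
$\sigma$ of the bundle with $\Pi\sigma=\sigma$ almost everywhere is globally
defined, and locally it is the kernel of $T$. It is therefore coherent and
saturated, and its fibre is $\img\Pi$ almost everywhere.
\end{proof}

\end{document}
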